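\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\g{\gamma}

\begin{document}

\title{LATTICE COLOR GROUPS OF QUASICRYSTALS\\ BEYOND INVARIANT SUBLATTICES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetric partitionings of quasicrystals are studied in real space, assuming only that the colors in a bounded region determine the rest. For octagonal, decagonal, dodecagonal and icosahedral quasicrystals with convex windows there are two alternatives. If no window has a rational facet, every lattice color group comes from invariant sublattices. If some window has one, every finite transitive permutation group occurs, and hence every number of colors. The second alternative also holds for de Bruijn's $N$-fold rhombus tilings, for all even $N\ge8$.
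\end{abstract}

\section{Introduction}

A periodic crystal cannot be divided into an arbitrary number of equivalent periodic parts without lowering its rotational symmetry. A checkerboard divides the square lattice in two, whereas the triangular lattice needs at least three parts. Such restrictions govern the ways in which magnetic moments or chemical species can order. Lifshitz~\cite{lif,rmp} found their counterparts for quasicrystals. In particular, a standard $N$-fold quasicrystal can be divided in two only when $N$ is a power of 2, and the vertices of a Penrose tiling only into $5,11,16,25,\ldots$ parts.

These results are derived in Fourier space, and presuppose that each part is itself quasiperiodic. There is another natural extension of the idea of a periodic coloring: one can ask that the colors in a bounded region force all the others. For periodic crystals this gives nothing new. We shall show that for quasicrystals the outcome depends on the shape of the window, or atomic surface. With a round window the sublattice restrictions survive, and quasiperiodicity becomes a consequence. With the windows of the usual tilings every restriction disappears. The Penrose tiling, for example, supports a two-color antiferromagnetic order with full 10-fold symmetry, enforced by a rule of finite range.

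\section{Color symmetry}

Our point sets, colored or not, are Delone sets in $\R^d$ with finitely many clusters of each radius up to translation. Every cluster is required to recur with bounded gaps and with a uniform frequency. Two such sets are {\it indistinguishable\/} if they have the same clusters, necessarily with the same frequencies. The sets indistinguishable from a given one form its {\it hull}, a compact connected space in which two sets are close if they agree on a large ball after a small translation. Our requirements say that the action of translations on the hull is {\it strictly ergodic}, that is, minimal and uniquely ergodic.

The {\it point group\/} $G$ of an uncolored set with hull $X$ is the finite group of orthogonal maps $g$ with $gX=X$. Let $Z$ be the hull of a coloring of this set with $n$ colors. The pairs $(g,\g)\in G\times S_n$ that preserve $Z$ form the {\it color point group}, and the permutations $\g$ that preserve $Z$ by themselves form the {\it lattice color group\/} $\Gamma$. As in Ref.~\cite{lif}, the coloring is a {\it symmetric partitioning\/} if every $g\in G$ occurs in some pair and $\Gamma$ is transitive on the colors.

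We call the coloring {\it rigid\/} if there is a radius $r$ such that two members of $Z$ with the same sites are equal as soon as their colors agree on one ball of radius $r$. The rigid colorings of a periodic crystal are exactly its periodic colorings. The familiar colorings of quasicrystals by cosets of a sublattice are rigid. We shall see after Lemma~\ref{cover} that every rigid coloring is enforced on its sites by a matching rule of finite range.

\section{Lattice Color Groups and Windows}

Periodic colorings were classified by means of invariant sublattices by Harker~\cite{harker}. In Lifshitz's extension~\cite{lif,rmp} the group $\Gamma$ is a quotient of two $G$-invariant Fourier lattices, and is therefore abelian. Later work has counted the corresponding coset colorings and determined their color groups~\cite{baake,bg,bdf,lvw}. Nonabelian groups of letter permutations are known for substitution colorings of $\Z^d$~\cite{blm}, but a nonperiodic coloring of a lattice is not rigid.

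Closest to our approach is the work of G\"ahler, Liu and Sadun~\cite{gls}. They classify the finite regular covers of a hull by a profinite fundamental group, which they compute for examples including the Penrose tiling. They also show that every two-generator finite group is the deck group of a cover of the Fibonacci hull. Finite group extensions of Sturmian sequences, and their ergodicity, are studied in Ref.~\cite{density}. We use these one-dimensional extensions as building blocks. What has to be added is compatibility with the point group, exact control of the color permutations, and a converse for general convex windows.

Let $d\ge2$, and let $K$ be a real quadratic field with ring of integers $\mathcal O$ and conjugation $*$. Choose a basis of $\R^d$, not necessarily orthogonal, put $M=\mathcal O^d$, and let $v^*$ be obtained by conjugating the coordinates of $v$. Assign to each $v\in M$ a window $W(v)\subset\R^d$, which is either empty or compact and convex with nonempty interior. We require that some window be nonempty, and that the group $T$ of all periods of the function $v\mapsto W(v)$ have finite index in $M$. A {\it quadratic quasicrystal\/} is a set
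\begin{equation}
\Lambda_u=\{v\in M:\ v^*+u\in W(v)\},\qquad u\in U,
\end{equation}
where $U$ is the full-measure set of $u$ for which no $v^*+u$ lies on $\partial W(v)$. This covers the planar modules $\Z[e^{2\pi i/N}]$ with $N=8,10,12$ and the three icosahedral modules. A facet, or $(d-1)$-dimensional face, of a window is {\it rational\/} if it is parallel to a hyperplane spanned by vectors of $M$.

We use the following standard facts~\cite{schl,blenz,lms}. The sets $\Lambda_u$ share a strictly ergodic hull $X$. The map $\Lambda_u+a\mapsto(a,u)$ extends to a continuous map
\begin{equation}
\beta:X\longrightarrow \R^{2d}/\{(t,t^*):t\in T\},
\end{equation}
which is one-to-one over the points with $u\in U$. Thus no member of $X$ has a period, and $X$ has pure point spectrum. Its eigenfunctions have the phases $k\cdot a+k^*\cdot u$ modulo 1, where $k$ runs through the Fourier lattice
\[
L_0=\{k\in K^d:\ k\cdot t+k^*\cdot t^*\in\Z\ \hbox{for all } t\in T\}
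\]
dual to $T$. Wave vectors are regarded as linear forms. For any colored set the Bragg peaks of each color lie at eigenvalues of the hull, and the hull has pure point spectrum exactly when every color has pure point diffraction.

\begin{theorem}\label{main}
Let $\Lambda$ be a quadratic quasicrystal with point group $G$.
\begin{itemize}
\item[(A)] If some window has a rational facet, then for every $n\ge2$ and every transitive group $\Gamma\le S_n$ there is a rigid symmetric partitioning of $\Lambda$ with color point group exactly $G\times\Gamma$. It has no Bragg peaks outside the Fourier lattice of $\Lambda$.
\item[(B)] If no window has a rational facet, then every rigid symmetric partitioning of $\Lambda$ has pure point diffraction. Its lattice color group is isomorphic to $T''/T'$ for $G$-invariant subgroups $T'\subset T''\subset T$ of finite index, and the number of colors is $[T'':T']$.
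\end{itemize}
\end{theorem}

\begin{theorem}\label{grid}
For every even $N\ge8$, the conclusion of (A) holds for the vertices of any rhombus tiling dual to a regular de Bruijn multigrid with $N/2$ equally spaced directions. Here the edges are counted as part of each cluster.
\end{theorem}

Such tilings exist with full $N$-fold symmetry for each of these $N$~\cite{lut}.

In the plane, case (B) gives an exact list. Take $T=M=\Z[\zeta]$, where $\zeta=e^{2\pi i/N}$ and $N=8,10,12$. Suppose that $G$ contains the $N$-fold rotation and that its conjugate action preserves the single window. Then $T'$ and $T''$ are ideals of a Dedekind domain, so $T''/T'\cong\Z[\zeta]/I$ for the $G$-invariant ideal $I=T'T''^{-1}$. Conversely, coloring by the cosets of any nonzero $G$-invariant ideal $I$ realizes $\Z[\zeta]/I$. We therefore recover precisely Lifshitz's groups, without assuming quasiperiodicity. Table~\ref{tab} compares the two cases.

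\begin{table}[ht]
\caption{Numbers of colors $n\ge2$ in rigid symmetric partitionings that retain the full point group. The entries for disks are the norms of the mirror-invariant ideals. They form a subset of the values tabulated in Ref.~\cite{lif}, where only rotations are imposed.}
\label{tab}
\begin{center}\small
\begin{tabular}{|c|l|l|l|}
\hline
Symmetry & Quasicrystal & Numbers of colors & Lattice color groups\\
\hline\hline
8 & disk window & $2,4,8,16,32,49,64,\ldots$ & $\Z[\zeta]/I$\\
  & Ammann--Beenker & all & all transitive groups\\
\hline
10 & disk window & $5,16,25,80,81,121,\ldots$ & $\Z[\zeta]/I$\\
   & Penrose & all & all transitive groups\\
\hline
12 & disk window & $4,9,16,36,64,81,\ldots$ & $\Z[\zeta]/I$\\
   & dodecagon with rational edges & all & all transitive groups\\
\hline
even $N\ge8$ & de Bruijn & all & all transitive groups\\
\hline
icosahedral & Ammann--Kramer & all & all transitive groups\\
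\hline
\end{tabular}
\end{center}
\end{table}

\section{Rigid Colorings and Covers}

A {\it cover\/} of a hull $X$ is a covering map $p:Y\to X$ with finitely many sheets that commutes with translations. We write $F_x=p^{-1}(x)$, and $B_r(a)$ for the closed ball of radius $r$ about $a$.

\begin{lemma}\label{cover}
A nonempty closed translation-invariant family $Z$ of colorings of members of $X$ is rigid if and only if forgetting the colors makes it a cover of $X$. In that case there is a radius $R\ge r+1$ with the following property. If $x,x'\in X$ agree on $B_R(a)$, then each $z\in F_x$ agrees on $B_{r+1}(a)$ with exactly one coloring $\phi_a(z)\in F_{x'}$.
\end{lemma}

\begin{proof}
Rigidity says that distinct points of a fiber are uniformly separated, which holds for any cover of a compact space. Conversely, assume this separation. The fibers then have bounded size, and the set of $x$ with $|F_x|\ge m$ is closed and invariant. By minimality all fibers have the same size. If $x_i\to x$, the separated points of $F_{x_i}$ can accumulate only on distinct points of $F_x$, and so they accumulate on all of them. The fiber thus depends continuously on $x$, and $Z$ is a cover. Uniform continuity gives $R$.
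\end{proof}

The bijection $\phi_a$ is locally constant in $a$ where it is defined, because two balls of radius $r+1$ with nearby centers share a ball of radius $r$. Similarly, suppose that all clusters of radius $R$ in some coloring of $x$ occur in $Z$. The coloring agrees on each $B_{r+1}(a)$ with a member of $F_x$, and this member is independent of $a$. So the coloring belongs to $Z$. This is the matching rule promised above.

Every cover $Y$ can be viewed as a rigid family. Indeed, it is a product over the totally disconnected set $\Xi=\{x\in X:0\in x\}$, and we may label a site $v$ by the sheet containing $y-v$. The proof of Lemma~\ref{cover} also shows that closed invariant subsets of $Y$ are open. Hence $Y$ is a finite union of minimal components.

A cover is {\it regular with group $Q$\/} if a group $Q$ of deck transformations acts simply transitively on each fiber. Let $\nu$ be the lift of the invariant measure of $X$ that weights all sheets equally. The group $Q$ permutes the minimal components transitively, and also the finitely many ergodic components of $\nu$. Any invariant probability measure averages over $Q$ to $\nu$. Consequently, if $\nu$ is ergodic then it is the only invariant measure~\cite{furst}, and $Y$ is strictly ergodic because $\nu$ has full support.

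The next lemma is a variant of Boshernitzan's criterion~\cite{bosh}. It holds in any dimension, and for labeled sets as well.

\begin{lemma}\label{erg}
Suppose there are a constant $C$ and arbitrarily large radii $\rho$ such that, in the members of $X$, every ball of radius $C\rho$ contains a copy of every cluster of radius $\rho$. Then every minimal regular cover $Y$ of $X$ is strictly ergodic.
\end{lemma}

\begin{proof}
Let $A\subset Y$ be invariant and measurable. Choose a continuous function $f$, depending only on the labeled pattern in a bounded ball, with $\int|f-1_A|\,d\nu<\eta$. Take one of the radii $\rho$, much larger than both $R$ and the range of $f$. Let $\bar f(y)$ be the mean of $f(y-a)$ over $|a|\le\rho/2$.

Fix $y$. By Lemma~\ref{cover}, every fiber has a point $y'$ that contains, inside $B_{C\rho}(0)$, a copy of the central labeled cluster of $y$ of radius $\rho-R$. These $y'$ form a set of measure at least $1/|Q|$. The mean of $|f(y'-a)-1_A(y')|$ over $|a|\le C\rho$ has integral less than $\eta$, so it is less than $|Q|\eta$ for one such $y'$. It follows that
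\[
|\bar f(y)-1_A(y')|\le(2C)^d|Q|\eta .
\]
Thus $\bar f$ is everywhere within $O(\eta)$ of 0 or 1. Since $\bar f$ is continuous and $Y$ is connected, it is near the same value everywhere. Hence $\nu(A)$ is within $O(\eta)$ of 0 or 1, and $\eta$ is arbitrary.
\end{proof}

\section{Layered Quasicrystals}

For irrational $\alpha$, the Sturmian sequences of slope $\alpha$ are the two-letter sequences
\begin{equation}\label{sturm}
w_i=\lfloor(i+1)\alpha+\theta\rfloor-\lfloor i\alpha+\theta\rfloor
\end{equation}
and their limits. Let $\Sigma$ be the flow obtained by suspending their shift, that is, the hull of the corresponding tilings of the line by labeled unit intervals. It maps onto the linear flow $(\theta_1,\theta_2)\mapsto(\theta_1+s,\theta_2+\alpha s)$ on $\R^2/\Z^2$. The map is one-to-one except over the orbit of 0, where the two preimages are the limits from the two sides of the orbit. The flow $\Sigma$ is isomorphic to its own reversal.

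A {\it layering\/} of $X$, with slope $\alpha$ and wave vector $k\ne0$, is a continuous map $\sigma:X\to\Sigma$ with $\sigma(x+a)=\sigma(x)+k\cdot a$. It slices each member of $X$ into labeled parallel slabs, much as a family of Ammann bars does.

\begin{proposition}
Let $X$ be a hull with pure point spectrum, no periods, point group $G$ and a layering $\sigma$. Suppose either that $\alpha$ is a quadratic irrational, or that $\sigma\circ g$ is a continuous function of $\sigma$ for each $g\in G$ with $gk=\pm k$. Then the conclusion of Theorem~\ref{main}(A) holds for every member of $X$.
\end{proposition}

\begin{proof}
Let $H$ be the alternating group $A_{m+2}$, where $m\ge5$ will be chosen in Step~5. This group is simple, is generated by two elements, and has automorphism group $S_{m+2}$.

\smallskip\noindent{\it Step 1. One dimension.}
Assign two generators of $H$ to the two letters, and write $h_{w_0}$ for the one assigned to $w_0$. Suspending the map $(w,h)\mapsto({\rm shift}\ w,\ hh_{w_0})$ gives a regular cover $\tilde\Sigma$ of $\Sigma$ with group $H$, as in Refs.~\cite{gls,density}.

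Over the sequences that begin with a suitable long word, a minimal component consists of all pairs with $h$ in a fixed nonempty subset of $H$. This subset is stable under right multiplication by the images of the return words of that word. The return words of any Sturmian factor generate the free group on the two letters~\cite{return}. So the subset is $H$, and $\tilde\Sigma$ is minimal.

Let $q_j$ be the continued-fraction denominators of $\alpha$. For $q_j\le\rho<q_{j+1}$, every Sturmian factor of length $q_{j+1}+q_j+\rho-1$ contains all factors of length $\rho$~\cite{mh}. Taking $\rho=q_{j+1}-1$, we see that $\Sigma$ satisfies the hypothesis of Lemma~\ref{erg}. Hence $\tilde\Sigma$ is strictly ergodic.

\smallskip\noindent{\it Step 2. One or two layerings.}
For $g\in G$ put $\sigma_g=\sigma\circ g^{-1}$, a layering with wave vector $gk$. For $J\subset G$ let
\[
Y_J=\{(x,(\omega_g)_{g\in J})\in X\times\tilde\Sigma^J:\ \omega_g\hbox{ lies over }\sigma_g(x)\}.
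\]
This is a regular cover of $X$ with group $H^J$. We claim that $Y_J$ is strictly ergodic if $|J|=1$, and also if $|J|=2$ and $Y_J$ is minimal.

Let $\Sigma_J$ be the image of $X$ in $\Sigma^J$, and let $\tilde\Sigma_J$ be its preimage in $\tilde\Sigma^J$. We first show that $\tilde\Sigma_J$ is ergodic. For $|J|=1$ this is Step~1. If the two wave vectors are not parallel, translations move the two factors independently, so $\tilde\Sigma_J=\tilde\Sigma\times\tilde\Sigma$ is ergodic.

If they are parallel, they agree up to sign. The flow $\tilde\Sigma_J$ is minimal, being a factor of $Y_J$, so it suffices to check the hypothesis of Lemma~\ref{erg} for $\Sigma_J$. Under the second assumption of the Proposition $\Sigma_J\cong\Sigma$, and Step~1 applies.

Suppose then that $\alpha$ is quadratic, so that $\|j\alpha\|\ge c/|j|$ for $j\ne0$, where $\|\cdot\|$ is the distance to $\Z$. After reversing one layering if necessary, the torus coordinates of the two differ by a constant, by minimality. After a time shift, $\Sigma_J$ is therefore the suspension of the pairs of sequences (\ref{sturm}) with intercepts $\theta$ and $\theta+b$, for a fixed $b$. If $b\in\Z+\Z\alpha$ then again $\Sigma_J\cong\Sigma$. Otherwise
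\[
\Delta(\rho)=\min_{|i|\le\rho}\|b+i\alpha\|
\]
is positive and tends to zero. Whenever $\Delta(\rho+1)<\Delta(\rho)$, subtracting the two minimizers gives $\|j\alpha\|\le2\Delta(\rho)$ with $0<|j|\le2\rho+1$. So $\Delta(\rho)\ge c/(4\rho+2)$ for infinitely many $\rho$. The words of length $\rho$ are determined by the arcs into which the points $-i\alpha$ and $-b-i\alpha$, $0\le i\le\rho$, cut the circle. For these $\rho$ all the arcs have length at least $c/(4\rho+2)$. A badly approximable rotation visits every such arc within $O(\rho)$ steps, as required.

We now pass from $\tilde\Sigma_J$ to $Y_J$. Having pure point spectrum, $X$ is measurably a compact abelian group on which translations act by rotation, and its factor $\Sigma_J$ is the quotient by a closed subgroup $P$. The group $P$ acts on $Y_J$ through the coordinate $x$. It commutes with translations and with $H^J$, and the quotient is $\tilde\Sigma_J$. Since that quotient is ergodic, $P$ permutes the ergodic components of $Y_J$ transitively. A transitive abelian permutation group is its own centralizer. So $H^J$ permutes the components through an abelian quotient, that is, trivially. It also permutes them transitively, so there is only one. This proves the claim.

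\smallskip\noindent{\it Step 3. All the layerings.}
We use Scott's lemma~\cite{scott}: if a subgroup of a finite power of a nonabelian simple group projects onto every factor, then the factors fall into blocks, and the subgroup is the product of one (possibly twisted) diagonal for each block.

Let $Y$ be a minimal component of $Y_G$ and let $Q\le H^G$ be its stabilizer. Then $Y$ is regular with group $Q$. Each $Y_{\{g\}}$ is minimal, so $Q$ projects onto every factor. Let $J$ contain one index from each block. Projection gives $Q\cong H^J$ and $Y\cong Y_J$.

For every $J'\subset J$ with one or two elements, $Y_{J'}$ is minimal, and hence uniquely ergodic by Step~2. An ergodic component of $Y$ meets almost every fiber in one orbit of its stabilizer $Q_0\le Q$, and its measure projects to the unique invariant measure of $Y_{J'}$. So $Q_0$ projects onto each $H^{J'}$. By Scott's lemma $Q_0=Q$, and $Y$ is strictly ergodic.

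\smallskip\noindent{\it Step 4. Lifting the point group.}
The formula $g'(x,(\omega_g)_g)=(g'x,(\omega_{g'^{-1}g})_g)$ defines an action of $G$ on $Y_G$, and hence an action of $H^G\rtimes G$. Let $E$ be the stabilizer of $Y$ in this group. Since $H^G$ is transitive on components, $E$ maps onto $G$, with kernel $Q$.

Now ${\rm Aut}(Q)=S_{m+2}\wr S_{|J|}$. Its subgroup generated by the permutations of the factors and by the transposition $(m{+}1\ \,m{+}2)$ in each factor is a complement to the inner automorphisms. As $Q$ has trivial center, the elements of $E$ that act on $Q$ through this subgroup form a complement to $Q$ in $E$. They commute with the diagonal subgroup $A_m\le H^J$. We have obtained an action of $A_m\times G$ on $Y$, in which $A_m$ acts by deck transformations and $G$ lifts its action on $X$.

\smallskip\noindent{\it Step 5. Removing fixed points.}
A site fixed by a rotation could obstruct the coloring, so we make the action free. There is a finite group $\hat G$ mapping onto $G$ in which no element of prime order $\ell$ in $G$ has a lift of order $\ell$. The following argument goes back to Higman~\cite{hig}.

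Write $G=\mathcal F/\mathcal R$ with $\mathcal F$ free of finite rank, and set $\hat G=\mathcal F/[\mathcal R,\mathcal R]\mathcal R^{|G|}$. Let $f\in\mathcal F$ have order $\ell$ in $G$. The subgroup $\langle f,\mathcal R\rangle$ is free, so its quotient map to $\Z/\ell$ lifts to a homomorphism $\chi$ to $\Z$. This homomorphism maps $[\mathcal R,\mathcal R]\mathcal R^{|G|}$ into $\ell^2\Z$, whereas $\chi(f^\ell)=\ell\chi(f)\notin\ell^2\Z$. So $f^\ell\ne1$ in $\hat G$.

Choose $m$ so that $\Gamma\times\hat G$ embeds in $A_m$. Let $(\g,\hat g)$ act on $Y$ as the element $((\g,\hat g),g)$ of $A_m\times G$, where $g$ is the image of $\hat g$. Suppose an element of prime order $\ell$ fixed a point. Then $g\ne1$, because deck transformations act freely. So $g$ and $\hat g$ would both have order $\ell$, which is impossible. The action is therefore free. Dividing $Y$ by the kernel of $\hat G\to G$ gives a strictly ergodic cover $p:Y'\to X$ on which $\Gamma\times G$ acts freely.

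\smallskip\noindent{\it Step 6. Choosing the colors.}
Fix $x\in X$, with fiber $F$ in $Y'$. List {\it all\/} the $\Gamma$-equivariant maps $f_1,\ldots,f_q$ from $F$ to $\{1,\ldots,n\}$. Choose sites $v_1,\ldots,v_q$ of $x$ such that the $q|G|$ sets $g(x-v_i)$ are distinct. This is possible because $x$ has no periods. Indeed, the sets $x-v$ are distinct, and if $g\ne1$ fixes both $x-v$ and $x-v'$ then $g(v-v')=v-v'$, so the sites with a nontrivial stabilizer lie in finitely many hyperplanes.

The finite group $\Gamma\times G$ acts freely on the compact totally disconnected space $p^{-1}(\Xi)$, so it has a fundamental domain that is both open and closed. There is consequently a locally constant function $c:p^{-1}(\Xi)\to\{1,\ldots,n\}$ with
\[
c((\g,g)y)=\g\,c(y)\quad\hbox{for all }y,
\qquad c(y-v_i)=f_i(y)\quad\hbox{for }y\in F .
\]
For $y\in Y'$, let $z(y)$ be the set $p(y)$ with each site $v$ colored $c(y-v)$. These colored sets form a strictly ergodic hull $Z$, which is preserved by $G\times\Gamma$.

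Suppose that $\pi z(y)=z(y')$ with $\pi\in S_n$ and $y,y'\in F$. Then $\pi f_i(y)=f_i(y')$ for all $i$. Since $\Gamma$ acts freely on $F$, an equivariant map may be prescribed arbitrarily at one point of each orbit. This forces first $y'=\g y$ for some $\g\in\Gamma$, and then $\pi=\g$. So the lattice color group is exactly $\Gamma$.

The case $\pi=1$ shows that $z$ is injective on $F$. The set of points of $X$ over which $z$ is not injective is closed and invariant, and hence empty. Thus $Z\cong Y'$ is a cover, and the coloring is rigid.

Finally, the eigenspaces of the ergodic system $Y$ are one-dimensional, and the perfect group $Q$ acts trivially on each. All eigenfunctions therefore come from $X$, and there are no new Bragg peaks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(A)]
We construct a layering whose slope lies in $K$. Let $W(v_0)$ have a rational facet, and choose $u_0$ such that $v_0^*+u_0$ is in its relative interior. The $k\in L_0$ for which $k^*$ vanishes on the directions of the facet form a primitive sublattice of rank two. Let $k,\alpha k$ be a basis, so that $\alpha\in K$ is irrational. For $\beta(x)=(a,u)$ put
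\[
\theta_1=k\cdot a+k^*\cdot(u-u_0),\qquad
\theta_2=\alpha k\cdot a+\alpha^*k^*\cdot(u-u_0) \pmod 1 .
\]
This maps $X$ onto the linear flow on $\R^2/\Z^2$, and we must lift the map continuously to $\Sigma$. The sets $\Lambda_u+a$ with $u\in U$ are dense in $X$. It therefore suffices to show that if a sequence of them tends to a point $x$ with $\theta_1=\theta_2=0$, then their images eventually lie on one side of the orbit segment through 0.

The kernel of $(\theta_1,\theta_2)$ is connected, by primitivity. So $\beta(x)=(a,u)$ with $k\cdot a=0$ and $k^*\cdot(u-u_0)=0$. The conjugates of the vectors of $T\cap\ker k$ are dense in $\ker k^*$. Changing the representative, we may thus assume that $v_0^*+u$ is in the relative interior of the facet.

Write the sequence as $\Lambda_{u_i}+a_i$ with $(a_i,u_i)\to(a,u)$. The side in question is given by the sign of
\[
\theta_2-\alpha\theta_1=(\alpha^*-\alpha)\,k^*\cdot(u_i-u_0).
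\]
For large $i$ this is nonzero, and its sign records whether $v_0\in\Lambda_{u_i}$. Since $\Lambda_{u_i}$ converges, and its sites are drawn from one fixed uniformly discrete set, the sign is eventually constant. The lift exists, and the Proposition applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grid}]
Let $e_j$ be the unit vector at angle $2\pi j/N$, and let $\psi_j(\xi)=e_j\cdot\xi+c_j$ with $c_{j+N/2}=-c_j$. The multigrid consists of the lines $\psi_j\in\Z$, and regularity means that no three of them meet. Each mesh gives a vertex
\[
v=\sum_{0\le j<N/2}m_je_j,\qquad m_j=\lfloor\psi_j\rfloor+\tfrac12 ,
\]
and each line gives a ribbon of rhombi. These are nonsingular projection tilings~\cite{db,gr}, so their hulls are strictly ergodic with pure point spectrum~\cite{schl}. The differences of the $m_j$ between vertices can be read from the edges joining them.

We have $e_1+e_{-1}=\alpha e_0$, where $\alpha=2\cos(2\pi/N)$ is irrational. On the line $\psi_0=i$ the sum $\psi_1+\psi_{-1}$ is thus a constant $i\alpha+\theta$, which is not an integer by regularity. Along the corresponding ribbon, $m_1+m_{-1}$ takes the two values $\lfloor i\alpha+\theta\rfloor$ and $\lfloor i\alpha+\theta\rfloor+1$, each with bounded gaps. So the letter $w_i$ of (\ref{sturm}) can be read from a bounded patch meeting ribbons $i$ and $i+1$.

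Put $k=(4/N)e_0$. Since $v=(N/4)\xi+O(1)$ for $\xi$ in the mesh of $v$, the function $m_0(v)-k\cdot v$ is bounded. Let $\mu$ be the midpoint between its infimum and its supremum. Give the label $w_i$ to the strip $i\le k\cdot a+\mu\le i+1$. A patch on which the function nearly attains its full oscillation recurs with bounded gaps. Hence a large patch determines the positions of the nearby strips to any desired accuracy, and the strips define a layering.

The labeled strips depend only on the tiling and the unoriented direction of $e_0$. Indeed, they are unchanged if the indices $1$ and $-1$ are exchanged, or if all the $e_j$ and $m_j$ change sign. Any $g\in G$ permutes the edge vectors $e_j$, so if $gk=\pm k$ it carries the strips of $x$ to those of $gx$. This is the second assumption of the Proposition. Finally, there is such a layering along every $e_j$, and a period would be perpendicular to them all. So there are no periods.
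\end{proof}

\section{Windows without Rational Facets}

A small change of $u$, known as a phason shift, alters only the sites for which $v^*+u$ is near the boundary of a window. We show that, in the absence of rational facets, these sites are too few to form walls. Colorings can then be followed unambiguously through a phason shift. The count uses the determinant argument familiar from the study of lattice points on convex surfaces~\cite{andrews}.

\begin{lemma}\label{count}
Let $W$ be a convex window with no rational facet, and let $\varepsilon>0$. For every sufficiently large $\rho$ there is a $\delta>0$ with the following property. For all $u\in\R^d$, every coordinate cube of side $\rho$ contains at most $\varepsilon\rho^{d-1}$ points $v\in M$ for which $v^*+u$ is within $\delta$ of $\partial W$.
\end{lemma}

\begin{proof}
We first count the points $v^*+u$ that lie exactly on $\partial W$. A nonzero $\xi\in\mathcal O$ has $|\xi\xi^*|\ge1$, so these points are separated by a constant times $1/\rho$.

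Cover $\partial W$ by finitely many graphs of Lipschitz convex functions on $(d-1)$-dimensional cubes. Fix a large number $\kappa$, and divide these cubes into cells with sides between $\kappa/\rho$ and $2\kappa/\rho$. There are $O((\rho/\kappa)^{d-1})$ cells, and each carries $O(\kappa^{d-1})$ of our points. Fix a small $\eta>0$, and call a cell {\it flat\/} if its graph is within $\eta/\rho$ of a hyperplane. Convex functions are differentiable almost everywhere, so the proportion of cells that are not flat tends to zero as $\rho\to\infty$. Those cells carry $o(\rho^{d-1})$ points, uniformly in $u$ and in the cube.

Take $d+1$ points $v_i^*+u$ over one flat cell. The determinant of the vectors $v_i^*-v_0^*$ is $O(\eta\kappa^{d-1}\rho^{-d})$, and that of the vectors $v_i-v_0$ is $O(\rho^d)$. The two determinants are conjugate elements of $\mathcal O$, so their product is an integer. If $\eta$ is small enough in terms of $\kappa$, they vanish. All the points over the cell therefore lie in a hyperplane.

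If their affine span has dimension at most $d-2$, their separation shows that there are $O(\kappa^{d-2})$ of them. Otherwise their convex hull is a $(d-1)$-dimensional polytope contained in $W$. None of the points is in its relative interior, for a supporting hyperplane of $W$ at such a point would contain the polytope and cut out a rational facet. So the points lie on the relative boundary of a convex set of dimension $d-1$ and diameter $O(\kappa/\rho)$. Again there are $O(\kappa^{d-2})$ of them.

The total is $O(\rho^{d-1}/\kappa)+o(\rho^{d-1})$. Since $\kappa$ is arbitrary, this proves the bound for $\delta=0$.

Now fix $\rho$, and suppose that the bound fails for a sequence $\delta_i\to0$. Translating by elements of $M$, we may assume that each offending set contains 0. The shifts $u_i$ and the cubes are then bounded, so the offending sets lie in one finite subset of $M$. Along a subsequence they coincide, while the shifts and the cubes converge. The limit violates the bound for $\delta=0$.
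\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(B)]
Let $Z$ be the colored hull, let $F_u$ be its fiber over $\Lambda_u$, and take $R$ from Lemma~\ref{cover}. Apply Lemma~\ref{count} to each of the finitely many windows. We obtain $\rho$ and $\delta$ such that, for $u,u'\in U$ with $|u-u'|<\delta$, the sets $\Lambda_u$ and $\Lambda_{u'}$ differ in at most
\[
\frac1{10d}\Bigl(\frac{\rho}{2R}\Bigr)^{d-1}
\]
sites within distance $R$ of any coordinate cube of side $\rho$. The bijection $\phi_a:F_u\to F_{u'}$ is defined, and locally constant, at points $a$ farther than $R$ from all such sites.

Choose $a$ and $b$ independently and uniformly in a cube, and join them by changing one coordinate at a time. Each of the $d$ legs passes within $R$ of a given site with probability at most $(2R/\rho)^{d-1}$. So $\phi_a$ and $\phi_b$ are defined and equal with probability at least $9/10$. One bijection therefore prevails on at least nine tenths of the cube. Two cubes that overlap in at least half their volume have the same prevailing bijection, and hence all cubes do. Call it $\phi_{u'u}$.

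If $u,u',u''$ are mutually within $\delta$, there is a point $a$ at which all three bijections prevail. Thus
\[
\phi_{u''u'}\,\phi_{u'u}=\phi_{u''u}.
\]
These maps identify consistently all the fibers $F_u$ with $u$ in any ball of diameter less than $\delta$. Since $U$ is dense, they define a covering space of $\R^d$, which must be trivial. We may therefore write $F_u=\{z(u,f):f\in F\}$ for one finite set $F$, with $\phi_{u'u}z(u,f)=z(u',f)$.

The coloring $z(u,f)$ is continuous in $u\in U$. Indeed, as $u'\to u$ the two point sets agree on ever larger balls, on which $\phi_a$ is constant and so equals $\phi_{u'u}$.

The construction commutes with translations, and $\Lambda_{u+t^*}=\Lambda_u-t$ for $t\in T$. So $T$ acts on $F$, independently of $u$, by
\[
z(u+t^*,tf)=z(u,f)-t .
\]
The map $(a,u,f)\mapsto z(u,f)+a$ is thus defined almost everywhere on $(\R^{2d}\times F)/T$. It is measurable and injective, and it commutes with translations. The quotient consists of one torus for each orbit of $T$ in $F$, and different tori give mutually singular invariant measures on $Z$. By unique ergodicity there is just one orbit, say $F\cong T/T'$. Hence $Z$ is measurably isomorphic to the torus $\R^{2d}/\{(t,t^*):t\in T'\}$. Its spectrum is pure point, with the lattice dual to $T'$ as its group of eigenvalues.

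The lattice color group commutes with the maps $\phi_a$. It therefore acts on $F$, faithfully, and commutes there with the simply transitive abelian group $T/T'$. So it is a subgroup $T''/T'$ of that group. Being abelian and transitive on the colors, it has order $n$. The eigenfunctions that it fixes are those whose wave vectors lie in the lattice dual to $T''$.

Each element $(g,\g)$ of the color point group preserves $Z$ and normalizes $\Gamma$. Hence $g$ preserves both dual lattices. They span $K^d$ over the rationals, so $g$ has entries in $K$, and by duality it preserves $T'$ and $T''$.
\end{proof}

\section{The Penrose Tiling}

The partitionings of Theorem~\ref{main}(A) may need rules of long range. As a last example we give some that need only nearest neighbors.

Recall the arrows of the Penrose rhombi~\cite{db,gs}, which are determined locally by the vertex set. In a thick rhombus, two single arrows leave one acute corner and two double arrows enter the other. In a thin rhombus, two single arrows enter one obtuse corner and two double arrows enter the other. For any integers $(s,t)$ there is thus a function on the vertices that rises by $s$ along single arrows and by $t$ along double arrows. The choice $(1,0)$ gives a height function $h$ of the kind used by Sutherland~\cite{suth} to construct wave functions.

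\begin{theorem}
For every odd $n$, coloring the Penrose vertices by $h$ modulo $n$ is a rigid symmetric partitioning. Its lattice color group is cyclic of order $n$.
\end{theorem}

\begin{proof}
Let $Z$ consist of all colorings of Penrose tilings by $\Z/n$ that rise by 1 along single arrows and are constant along double arrows. It is a regular cover with group $\Z/n$, and it is preserved by all rotations and mirrors of the 10-fold point group. A color permutation that preserves the rule commutes with $i\mapsto i+1$, and so belongs to $\Z/n$. Penrose tilings satisfy the hypothesis of Lemma~\ref{erg}~\cite{gs}. It remains only to show that $Z$ is minimal.

In the standard subdivision of the tiles, a double arrow becomes the long diagonal of a small thick rhombus, traversed against the small arrows. A single arrow becomes a small double arrow, traversed backwards, followed by the short diagonal of a small thin rhombus, traversed towards its double arrows. Rises $(s,t)$ on small edges therefore give rises $(-s,-s-t)$ on large ones. On the edges of supertiles of level $m$, the rises of $h$ are
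\begin{equation}\label{rise}
(-1)^m(1,m).
\end{equation}
In particular $h$ is unbounded.

The parallel edges along a ribbon are alternately single and double. In a thick rhombus a double arrow has the direction of the opposite single arrow and the height of its head. In a thin rhombus it has the reverse direction and the height of its tail. Consecutive double arrows in a ribbon thus have either the same direction and height, or opposite directions and heights differing by 1. In both cases their tails are joined by a path of single arrows.

Any two tiles lie on a pair of crossing ribbons, and $h$ is unbounded. So some ribbon contains two double arrows whose heights differ by 2, and these have the same direction.

Apply this to the tiling by supertiles of level $m$, with its own height function. By (\ref{rise}), the original heights at the tails of the two double arrows differ by $\pm2$. The arrows are the diagonals of two thick supertiles of level $m-1$, which are translates of one another. We have found arbitrarily large identical patches whose colors differ by 2.

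The minimal components of $Z$ are open, closed and invariant, so the component of a coloring is determined by any sufficiently large patch. Adding 2 to all colors therefore preserves some component. Since $n$ is odd, so does all of $\Z/n$, and that component is $Z$.
\end{proof}

Already $n=3$ is missing from the decagonal list of Ref.~\cite{lif}. None of this conflicts with that list, which concerns quasiperiodic colorings. In the partitionings of Theorem~\ref{main}(A) the colored hull has several sheets but no new eigenfunctions, so each color has a continuous component in its diffraction. The colors possess perfect long-range order, and yet produce no superlattice reflections.

\begin{thebibliography}{99}\small
\bibitem{lif} R.~Lifshitz, Lattice color groups of quasicrystals, arXiv:cond-mat/9704105.
\bibitem{rmp} R.~Lifshitz, Rev. Mod. Phys. {\bf69}, 1181 (1997).
\bibitem{harker} D.~Harker, Proc. Natl. Acad. Sci. USA {\bf75}, 5264 (1978).
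\bibitem{baake} M.~Baake, J. Phys. A {\bf30}, 2687 (1997).
\bibitem{bg} M.~Baake and U.~Grimm, Z. Kristallogr. {\bf219}, 72 (2004).
\bibitem{bdf} E.~P. Bugarin, M.~L.~A. De Las Pe\~nas and D.~Frettl\"oh, Geom. Dedicata {\bf162}, 271 (2013).
\bibitem{lvw} M.~J.~C. Loquias, L.~D. Valdez and M.~L.~B. Walo, Color groups of colorings of $N$-planar modules, arXiv:1609.03122.
\bibitem{blm} \'A.~Bustos, D.~Luz and N.~Ma\~nibo, Admissible reversing and extended symmetries for bijective substitutions, arXiv:2101.10988.
\bibitem{gls} F.~G\"ahler, J.~Liu and L.~Sadun, Covers of tiling spaces, arXiv:2606.14276.
\bibitem{density} V.~Berth\'e, H.~Goulet-Ouellet, C.-F. Nyberg-Brodda, D.~Perrin and K.~Petersen, Density of group languages in shift spaces, arXiv:2403.17892.
\bibitem{schl} M.~Schlottmann, in {\it Directions in Mathematical Quasicrystals}, eds. M.~Baake and R.~V. Moody (AMS, Providence, 2000), p.~143.
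\bibitem{blenz} M.~Baake, D.~Lenz and R.~V. Moody, Ergodic Theory Dynam. Systems {\bf27}, 341 (2007).
\bibitem{lms} J.-Y. Lee, R.~V. Moody and B.~Solomyak, Ann. Henri Poincar\'e {\bf3}, 1003 (2002).
\bibitem{lut} V.~H. Lutfalla, An effective construction for cut-and-project rhombus tilings with global $n$-fold rotational symmetry, arXiv:2004.10128.
\bibitem{furst} H.~Furstenberg, Amer. J. Math. {\bf83}, 573 (1961).
\bibitem{bosh} M.~Boshernitzan, Ergodic Theory Dynam. Systems {\bf12}, 425 (1992).
\bibitem{return} V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer and G.~Rindone, Monatsh. Math. {\bf176}, 521 (2015), Theorem 4.5.
\bibitem{mh} M.~Morse and G.~A. Hedlund, Amer. J. Math. {\bf62}, 1 (1940).
\bibitem{scott} L.~L. Scott, Proc. Sympos. Pure Math. {\bf37}, 319 (1980).
\bibitem{hig} G.~Higman, Quart. J. Math. Oxford (2) {\bf6}, 250 (1955).
\bibitem{db} N.~G. de Bruijn, Indag. Math. {\bf43}, 39 and 53 (1981).
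\bibitem{gr} F.~G\"ahler and J.~Rhyner, J. Phys. A {\bf19}, 267 (1986).
\bibitem{andrews} G.~E. Andrews, Trans. Amer. Math. Soc. {\bf106}, 270 (1963).
\bibitem{gs} B.~Gr\"unbaum and G.~C. Shephard, {\it Tilings and Patterns} (Freeman, New York, 1987), Ch.~10.
\bibitem{suth} B.~Sutherland, Phys. Rev. B {\bf34}, 3904 (1986).
\end{thebibliography}

\end{document}
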